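\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\vep{\varepsilon}
\def\ut{\underline t}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\jx{\langle x\rangle}
\def\one{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\supp}{supp}

\title{Transporting singular measures in a mean field planning problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

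\begin{document}
\maketitle

\begin{abstract}
We consider the first-order mean field planning problem with coupling $m^\theta$ in $\R^d$, between compactly supported probability measures. A solution always exists. We prove that it is unique, with no assumption on its behavior at the endpoints, if each measure is a sum of rectifiable measures and of a measure absolutely continuous with respect to $\cH^{d-2/\theta}$. This covers data carried by points, curves and surfaces, for which the action may be infinite. If $d=1$ or $d\theta\le2$, uniqueness holds for all data. Along rectifiable sets of codimension larger than $2/\theta$, the rescaled density converges on average to a self-similar profile in the normal variables.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the mean field planning problem
\be\label{planning}
\begin{cases}
-u_t+\frac12|Du|^2=m^\theta &\text{in }(0,T)\times\R^d,\\
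m_t-\dv(mDu)=0&\text{in }(0,T)\times\R^d,\\
m(0)=m_0,\quad m(T)=m_T,
\end{cases}
\ee
where $d\ge1$, $\theta>0$, and $m_0,m_T$ are probability measures with compact support. They need not have densities.

This is a first-order mean field game in the sense of Lasry and Lions \cite{LL}. Agents distributed according to $m$ move with velocity $-Du$ and pay $m^\theta$ per unit time for crowding, and $u$ is their value function. At least formally, \eqref{planning} also characterizes the minimizers of the action
\be\label{action}
\int_0^T\!\!\int_{\R^d}\mathcal L(m,v),\qquad \mathcal L(m,v)=\frac12m|v|^2+F(m),\qquad F(m)=\frac{m^{1+\theta}}{1+\theta},
\ee
among solutions of $m_t+\dv(mv)=0$ that join $m_0$ to $m_T$. This is the problem of Benamou and Brenier \cite{BB} with a congestion cost.

For absolutely continuous data of finite action, existence and uniqueness of weak solutions were obtained by convex duality in \cite{GMST,OPS}. Lions \cite{Li} viewed the system as an elliptic equation for $u$ in space and time, and this gives smooth solutions when the coupling prevents vacuum \cite{Mu1,Po}. For the power coupling, vacuum is present. In dimension one, its boundary is studied in \cite{CMP1,Mu3} and the long-time behavior in \cite{Mu2}.

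The difficulty with singular data can be read from the self-similar solutions. For $0\le s<d$ we set
\[
\alpha_s=\frac2{2+(d-s)\theta},\qquad a=\alpha_0,\qquad s_*=d-\frac2\theta .
\]
Let $\Pi$ be a linear subspace of dimension $k<d$, write $x=x'+y$ with $x'\in\Pi$ and $y\in\Pi^\perp$, and let $\alpha=\alpha_k$. Given $\Theta>0$, define
\be\label{profile}
\bar m(t,x)=t^{-(d-k)\alpha}\phi(t^{-\alpha}y),\qquad \phi(y)=\Big(\frac{\alpha(1-\alpha)}2\big(R_\Theta^2-|y|^2\big)\Big)_+^{1/\theta},\qquad \int_{\Pi^\perp}\phi=\Theta .
\ee
With the velocity $\alpha y/t$, this density solves the two equations and starts from $\Theta\cH^k|_\Pi$. For $d=1$ it is the solution found in \cite{CMP1}. Its action per unit area of $\Pi$ is a multiple of $\int t^{2\alpha-2}dt$, which diverges at $t=0$ exactly when $k\le s_*$. In this range the value function blows up. The Lasry--Lions proof of uniqueness then breaks down, because it gives no control on the boundary term $\int(u_1-u_2)(m_1-m_2)$.

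Lions and Souganidis \cite{LS} treated two Dirac masses for $d=\theta=1$, where the action is finite. The closest work, and our starting point, is that of Cardaliaguet, Munoz and Porretta \cite{CMP2}. They take $d=1$, $m_0=\delta_0$ and a regular bump $m_T$, construct a solution, and prove that it approaches \eqref{profile}. For $\theta\ge2$ they obtain uniqueness among solutions that are assumed to approach this profile; for $\theta>2$ a rate and a nondegeneracy condition are also assumed. One of their motivations is Pierre's theorem \cite{Pi}, by which a solution of the porous medium equation is determined by its initial measure alone. We prove a statement of this kind for \eqref{planning}, in every dimension and for a large class of measures.

A finite measure is \emph{$k$-rectifiable} if it is absolutely continuous with respect to $\cH^k$ on a countably $k$-rectifiable set. For $k=0$ this means purely atomic. When $s_*>0$, our assumption on a measure $\mu$ is
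\be\label{hyp}
\mu=\mu_*+\sum_{0\le k<s_*}\mu_k,\qquad 0\le\mu_*\ll\cH^{s_*},\qquad \mu_k\ge0\text{ is $k$-rectifiable.}
\ee
When $s_*\le0$, we agree that every measure satisfies \eqref{hyp}. Solutions are understood as in Definition \ref{gensol}. In particular $u$ is locally Lipschitz in $(0,T)\times\R^d$, and the only requirement as $t\to0$ or $t\to T$ is that $m(t)$ converge narrowly to the data.

\begin{thm}\label{main}
Let $d\ge1$, $\theta>0$, and let $m_0,m_T$ be compactly supported probability measures. Then \eqref{planning} has a solution. If $m_0$ and $m_T$ satisfy \eqref{hyp}, or if $d=1$, the solution is unique: any two solutions have the same $m$, and the same $(u_t,Du)$ a.e.\ in $\{m>0\}$.
\end{thm}

Condition \eqref{hyp} holds, for every $\theta$, for any sum of rectifiable measures of dimensions $0,1,\dots,d$ with arbitrary integrable densities. It also holds for any measure that does not charge $\cH^{s_*}$-null sets. Uniqueness is thus unconditional if $d=1$ or $d\theta\le2$. In particular, the solution built in \cite{CMP2} is singled out without any of the asymptotic conditions imposed there.

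Our second result describes how a solution leaves a set of large codimension. We call $x_0$ a \emph{$k$-flat point} of $m_0$ if $\rho^{-k}m_0(x_0+\rho\,\cdot)$ converges vaguely, as $\rho\to0$, to $\Theta\cH^k|_\Pi$ for some $k$-dimensional subspace $\Pi$ and some $\Theta\in(0,\infty)$. Almost every point of a $k$-rectifiable part of $m_0$ is $k$-flat.

\begin{thm}\label{asymptotic}
Let $x_0$ be a $k$-flat point of $m_0$ with $k<s_*$, and let $\alpha=\alpha_k$. For any solution of \eqref{planning}, the rescaled densities $m^{(\tau)}(t,x)=\tau^{(d-k)\alpha}m(\tau t,x_0+\tau^\alpha x)$ satisfy
\[
\lim_{L\to\infty}\ \limsup_{\tau\to0}\ L^{-k}\int_1^2\!\!\int_{B_L}|m^{(\tau)}-\bar m|\,dx\,dt=0 .
\]
\end{thm}

At an atom this is convergence in $L^1_{\rm loc}$. For $k\ge1$ it is convergence on average along the tangent plane. Assumption \eqref{hyp} is not needed here.

Three tools enter the proof of uniqueness. The first is to run the Lasry--Lions argument with $\tanh(u_1-u_2)$ in place of $u_1-u_2$, in the spirit of renormalized solutions \cite{DMOP}. The boundary term then has a bounded density with respect to $m_0$, and this density can be computed one point at a time by a blow-up.

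The second is a local estimate, valid for every solution, which bounds the motion of the agents and the oscillation of $u$ near $(0,x_0)$ in terms of $m_0(B_\rho(x_0))$. It is not spoiled by more singular parts of $m_0$ accumulating at $x_0$. It plays the role of the potential estimates of \cite{KM} for the $p$-Laplacian. We prove it by combining De Giorgi's method, used for Hamilton--Jacobi equations in \cite{CV}, with a bootstrap on the trajectories.

The third is a virial inequality averaged along $\Pi$, which identifies the blow-up limits. It is a version of the Lyapunov argument of \cite{Mu2,CMP2} that needs no information on the free boundary.

The paper is organized as follows. In Section \ref{sec.exist} we construct a solution. The density bound there comes from displacement convexity, as in \cite{GS,LaSa,Po}. The gradient bound comes from Aleksandrov's reflection method, applied to hyperplanes moving at constant speed. Section \ref{sec.local} contains the local estimate (Proposition \ref{local}) and the proof of Theorem \ref{asymptotic}. Uniqueness is proved in Section \ref{sec.unique}.

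We do not reach the full analogue of Pierre's theorem. When $d\ge2$ and $d\theta>2$, condition \eqref{hyp} excludes, for instance, self-similar Cantor measures of dimension less than $s_*$. For such data we prove existence, and we do not know whether uniqueness holds.

\section{Existence of a solution}\label{sec.exist}

We fix $R$ such that $m_0$ and $m_T$ are supported in $B_R$, and write $\ut=\min\{t,T-t\}$ and $\jx=(1+|x|^2)^{1/2}$. The operators $D,\dv$ act in space, and $\nabla,\Dv$ in time and space. Unless otherwise stated, constants depend only on $d,\theta,T,R$.

\subsection{Notion of solution and basic identities}

To a pair $(u,m)$ we associate
\[
v=-Du,\qquad q=-u_t+\tfrac12|Du|^2,\qquad p=m^\theta,\qquad Z=(m,mv).
\]

\begin{defn}\label{gensol}
A \emph{local solution} in an open subset of $\R^{1+d}$ is a pair $(u,m)$ such that $u$ is locally Lipschitz, $m=q_+^{1/\theta}$ a.e., and $\Dv Z=0$ in the sense of distributions. A \emph{solution of \eqref{planning}} is a local solution in $(0,T)\times\R^d$ such that:
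\begin{itemize}
\item[(i)] $m\in L^\infty(I\times\R^d)$ and $mv\in L^1(I\times\R^d)$ for every compact $I\subset(0,T)$;
\item[(ii)] $t\mapsto m(t)$ is a narrowly continuous curve of probability measures on $[0,T]$, with endpoints $m_0$ and $m_T$.
\end{itemize}
\end{defn}

Thus $q\le p$, with equality where $m>0$, as is usual for weak solutions. Condition (i) is automatic if $m$ has bounded support.

Local solutions are preserved by translations, by adding constants to $u$, by the time reversal $u\mapsto-u(-t,x)$, by the Galilean transformations $u\mapsto u(t,x+tV)+V\cdot x+t|V|^2/2$, and by the scalings
\be\label{scaling}
(u,m)\mapsto\big(\tau h^{-2}u(\tau t,hx),\ (\tau/h)^{2/\theta}m(\tau t,hx)\big).
\ee

We record four relations satisfied by local solutions. First,
\be\label{Zu}
Z\cdot\nabla u=-m\big(p+\tfrac12|v|^2\big).
\ee
Second, for any $\tilde m\ge0$ and $\tilde Z=(\tilde m,\tilde m\tilde v)$, Young's inequality gives $-\tilde Z\cdot\nabla u\le\mathcal L(\tilde m,\tilde v)+\theta F(m)$, with equality for $\tilde Z=Z$. Hence
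\be\label{calib}
\mathcal L(\tilde m,\tilde v)-\mathcal L(m,v)\ge-(\tilde Z-Z)\cdot\nabla u .
\ee
Third, $\theta F(m)=\frac\theta{1+\theta}q_+^{1+1/\theta}$ is a convex $C^1$ function of $\nabla u$, with gradient $-Z$. So $u$ minimizes its integral under compactly supported Lipschitz perturbations, and inner variations in $x$ give
\be\label{momentum}
(mv)_t+\dv(mv\otimes v)=\theta D\big(F(m)\big).
\ee
Finally, for two local solutions let $w=u_1-u_2$. Then $w_t+v_1\cdot Dw=q_2-q_1-\frac12|Dw|^2$ and $w_t+v_2\cdot Dw=q_2-q_1+\frac12|Dw|^2$. For Lipschitz $\beta$ it follows that
\be\label{LLid}
\Dv\big(\beta(w)(Z_1-Z_2)\big)=-\beta'(w)\cD,\qquad \cD=(m_1-m_2)(q_1-q_2)+\frac{m_1+m_2}2|Dw|^2 .
\ee
Note that $(m_1-m_2)(q_1-q_2)\ge(m_1-m_2)(p_1-p_2)\ge0$.

The following elementary fact will be used twice.

\begin{lem}\label{chord}
Let $X$ be a continuous curve from $[0,T]$ to a normed space such that
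\[
\big\|X(t)-\tfrac12\big(X(t-\ut/2)+X(t+\ut/2)\big)\big\|\le A\ut^a\qquad\text{for all }t .
\]
Then $\|X(t)-\frac{T-t}TX(0)-\frac tTX(T)\|\le CA\ut^a$.
\end{lem}

\begin{proof}
We may assume $X(0)=X(T)=0$. Let $c=1-\frac12(2^{-a}+(3/2)^a)>0$ and $B>A/c$. At each $t\in(0,T)$, the function $\|X(t)\|-B\ut^a$ is strictly smaller than the mean of its values at $t\pm\ut/2$. It therefore attains its maximum at an endpoint.
\end{proof}

\subsection{Estimates on the approximating problems}

For large $j$, let $m_0^j$ and $m_T^j$ be obtained by convolving $m_0$ and $m_T$ with the Gaussian of covariance $(\log j)^{-2}{\rm Id}$ and projecting on the torus $\R^d/j\mathbb Z^d$. On this torus we solve
\be\label{approx}
\begin{cases}
-u_t+\frac12|Du|^2=f_j(m):=m^\theta+j^{-1}\log m,\qquad m_t-\dv(mDu)=0,\\
m(0)=m_0^j,\qquad u(T)=j\log\big(m(T)/m_T^j\big).
\end{cases}
\ee
We use \cite[Thm. 1.1]{Mu1}. For a quadratic Hamiltonian on a torus, it gives a solution in $C^3\times C^2$ up to $t=0$ and $t=T$, with $m>0$, under the following conditions on smooth data: the initial density is positive; the coupling satisfies $f'>0$, $f(0^+)=-\infty$, $\liminf_{m\to\infty}mf'>0$ and $m|f''|\le Cf'$; and the terminal cost $g(x,m)$ has $g_m>0$ and $g(x,(0,\infty))=\R$. These conditions hold for \eqref{approx}. We call the solution $(u^j,m^j)$, view it as periodic on $\R^d$, and drop the index in the next three proofs. An estimate is said to hold \emph{eventually} if, on each compact subset of $(0,T)\times\R^d$, it holds for all large $j$.

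\begin{lem}\label{supbound}
We have $\|m^j(t)\|_\infty\le C\ut^{-da}$. In particular $f_j(m^j)\le C\ut^{2a-2}$.
\end{lem}

\begin{proof}
Since $v_t+(v\cdot D)v=Df_j(m)$ and $Dv$ is symmetric, a convex function $U$ with $P=mU'-U$ satisfies
\[
\frac{d^2}{dt^2}\int U(m)=\int(mP'-P)(\dv v)^2+P|Dv|^2+P'f_j'|Dm|^2 .
\]
Take $U=(m-\lambda)_+^2$ with $\lambda\ge2$, so that $P=(m^2-\lambda^2)_+$. As $|\{m(t)>\lambda\}|\le1/2$, the Faber--Krahn inequality holds with a constant independent of $j$. So $y_\lambda=\int(m-\lambda)_+^2$ satisfies
\be\label{yode}
y_\lambda''\ge2\theta\lambda^\theta\int|D(m-\lambda)_+|^2\ge c\lambda^\theta|\{m(t)>\lambda\}|^{-2/d}y_\lambda .
\ee
Let $t_0$ maximize $\ut^{da}\|m(t)\|_\infty$, and put $\lambda=\|m(t_0)\|_\infty/4$ and $\rho=\underline{t_0}/2$. We may assume $\lambda\ge2$. Define
\[
\lambda_i=(2-2^{-i})\lambda,\qquad I_i=[t_0-2^{-i}\rho,t_0+2^{-i}\rho],\qquad Y_i=\lambda^{-2}\max_{I_i}y_{\lambda_i}.
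\]
On $I_0$ we have $m\le C\lambda$, so $Y_0\le C/\lambda$. On $I_i$ we have $|\{m(t)>\lambda_{i+1}\}|\le4^{i+1}Y_i$. A nonnegative function with $y''\ge\nu y$ on $[t-h,t+h]$ satisfies $y(t)\le2(\nu h^2)^{-1}\max y$. Hence \eqref{yode} gives
\[
Y_{i+1}\le C^{i+1}\rho^{-2}\lambda^{-\theta}Y_i^{1+2/d}.
\]
If $\rho^2\lambda^{\theta+2/d}$ were large, $Y_i$ would tend to $0$, and then $m(t_0)\le2\lambda$, which is false. Thus $\lambda\le C\rho^{-da}$.
\end{proof}

\begin{lem}\label{gradbound}
Eventually, $|Du^j(t,x)|\le C\jx/\ut$.
\end{lem}

\begin{proof}
Fix $(t_0,x_0)$ and a vector $e$ among $\pm e_1,\dots,\pm e_d$. Let
\[
V=(R+|x_0|)/\underline{t_0},\qquad c(t)=x_0\cdot e+V(t-t_0).
\]
Then $c(0)\le-R$ and $c(T)\ge R$. We take $j$ so large that $|c|+R\le j/2$ on $[0,T]$. With $x^*=x+2(c(t)-x\cdot e)e$, the pair
\[
u^*(t,x)=u(t,x^*)+2V(c(t)-x\cdot e),\qquad m^*(t,x)=m(t,x^*)
\]
solves the two equations in \eqref{approx}. Let $\Sigma_t$ be the strip $c(t)-j/2<x\cdot e<c(t)$, taken over one period in the other variables. The function $w=u-u^*$ equals $0$ on one face of the strip and $-Vj$ on the other. The computation behind \eqref{LLid} gives
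\[
\frac12\int_0^T\!\!\int_{\Sigma_t}(m+m^*)|Dw_+|^2\le\int_{\Sigma_0}w_+(m-m^*)(0)-\int_{\Sigma_T}w_+(m-m^*)(T).
\]
The periodic Gaussian in one variable is a decreasing function of the distance to the origin on the circle. In view of the position of the supports, this gives $m_0^j(x)\le m_0^j(x^*)$ on $\Sigma_0$ and $m_T^j(x)\ge m_T^j(x^*)$ on $\Sigma_T$. At points of $\Sigma_T$ where $w>0$ we also have $u(T,x)>u(T,x^*)$, so that $m\ge m^*$ by the terminal condition. The right-hand side is therefore nonpositive, and $w\le0$ in the strip. Hence $0\le\partial_ew=2\partial_eu+2V$ at $(t_0,x_0)$.
\end{proof}

Let $X^j$ solve $\dot X=-Du^j(t,X)$ in $\R^d$, with a random initial point whose law is the Gaussian convolution of $m_0$. Modulo $j\mathbb Z^d$, the law of $X^j(t)$ is $m^j(t)$. Set $n_j(t)=j^{-1}(\log m^j(t,X^j(t)))_-$. The Hamilton--Jacobi equation and Jensen's inequality give
\be\label{alongX}
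u^j(s,X^j(s))-u^j(t,X^j(t))\ge\int_s^t\Big(\frac12|\dot X^j|^2-n_j\Big),\qquad \EE\,n_j(t)\le\frac{\log(1+j^d)}j .
\ee

\begin{lem}\label{flow}
The law of $X^j(T)$ converges narrowly to $m_T$, and
\be\label{flowchord}
\EE\Big|X^j(t)-\frac{T-t}TX^j(0)-\frac tTX^j(T)\Big|^2\le C\ut^{2a}.
\ee
\end{lem}

\begin{proof}
Consider the random segment $(1-t/T)Y_0+(t/T)Y_T+G$, where $Y_0,Y_T,G$ are independent, with laws $m_0$, $m_T$ and the above Gaussian. Its speed is bounded, and its density $\tilde m$ on the torus is at most $C(\log j)^d$. We integrate the Hamilton--Jacobi equation along this segment and along $X$, and subtract:
\[
\int u(T)\big(m(T)-m_T^j\big)+\frac12\EE\int_0^T|\dot X|^2\le C+\iint f_j(m)(\tilde m-m).
\]
Since $f_j(m)(\tilde m-m)\le C\tilde m^{1+\theta}+j^{-1}m(\log m)_-$, the right-hand side is at most $C(\log j)^{d\theta}$. By Pinsker's inequality, the first term on the left is at least $j\|m(T)-m_T^j\|_1^2$. Thus $\|m(T)-m_T^j\|_1\to0$ and $\PP(|X(T)|\ge j/2)\to0$, which proves the first claim.

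Now let $I=[t-\ut/2,t+\ut/2]$, and let $\bar V$ be the mean of $\dot X$ on $I$. Comparing \eqref{alongX} with the cost of the chord, we get
\[
\frac12\int_I|\dot X-\bar V|^2\le\int_I\big(\max_xf_j(m)+n_j\big).
\]
By Lemma \ref{supbound}, the expectation of the right-hand side is at most $C\ut^{2a-1}$. So Lemma \ref{chord} applies in $L^2(\PP)$.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{existence}
Problem \eqref{planning} has a solution with $m\le C\ut^{-da}$ and $|Du|\le C\jx/\ut$.
\end{prop}

\begin{proof}
We subtract a constant so that $u^j(T/2,0)=0$. Given $s<t$, Lemma \ref{flow} shows that, for large $j$, some realization satisfies $|X^j(s)|+|X^j(t)|\le C$ and $\int_0^Tn_j\le1$. By \eqref{alongX} and Lemma \ref{gradbound}, eventually
\be\label{increment}
u^j(t,x)-u^j(s,x)\le C\jx^2/\ut\qquad\text{for }t-\ut/2\le s\le t .
\ee
Since $u^j_t\ge-C\ut^{2a-2}$, the sequence $u^j$ is locally bounded.

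We have no upper bound on $u_t^j$, so we modify $u^j$. For a large constant $B$, let
\[
\tilde u^j(t,x)=\min_{t-\ut/2\le s\le t}\Big\{u^j(s,x)+B\jx^2\int_s^t\underline\sigma^{-2}d\sigma\Big\}.
\]
By \eqref{increment}, a minimizer $s$ satisfies $B\int_s^t\underline\sigma^{-2}d\sigma\le C/\ut$. Hence $s>t-\ut/2$ if $B$ is large. Consider a point where the locally Lipschitz function $\tilde u^j$ is differentiable. If $s<t$, the expression in braces touches $\tilde u^j$ from above, so $\tilde u^j_t=B\jx^2/\ut^2$ and $|D\tilde u^j|\le C\jx/\ut$, with $C$ independent of $B$. If $s=t$, then $\nabla\tilde u^j=\nabla u^j$, and minimality gives $u^j_t\le B\jx^2/\ut^2$. For $B$ large, the functions $\tilde u^j$ are therefore locally equi-Lipschitz, and eventually
\be\label{subsol}
-\tilde u^j_t+\tfrac12|D\tilde u^j|^2\le f_j(m^j)_+ .
\ee

Next, let $X$ be the flow line through $(t,x)$. By Lemma \ref{gradbound} and Gronwall's lemma, $|X(s)-x|\le C\jx(t-s)/\ut$ for $t-\ut/2\le s\le t$. Then \eqref{alongX} gives
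\[
u^j(t,x)\le u^j(s,x)+C\jx^2\frac{t-s}{\ut^2}+\int_0^Tn_j ,
\]
where $n_j$ is computed along this flow line. For $B$ large we get $0\le(u^j-\tilde u^j)(t,x)\le\int_0^Tn_j$. Hence $m^j(u^j-\tilde u^j)\to0$ in $L^1_{\rm loc}$.

Along a subsequence, $\tilde u^j\to u$ locally uniformly, and $Z^j$ converges weakly-$*$ in $L^\infty_{\rm loc}$ to a divergence-free field $Z=(m,mv)$. We do not know yet that $v=-Du$. Let $\bar p$ and $\bar e$ be the weak-$*$ limits of $(m^j)^\theta$ and $(m^j)^{1+\theta}$. Convexity in \eqref{subsol} gives $q\le\bar p$, and monotonicity gives $\bar e\ge m\bar p$. Passing to the limit in $-\Dv(u^jZ^j)=m^j(f_j(m^j)+\frac12|v^j|^2)$, we obtain
\[
\bar e+\tfrac12m|v|^2\le-Z\cdot\nabla u=m\big(q+\tfrac12|v|^2-\tfrac12|v+Du|^2\big).
\]
It follows that $v=-Du$ and $q=\bar p$ where $m>0$, and that $\bar e=m\bar p$. The last identity means that $(m^j-m)((m^j)^\theta-m^\theta)\to0$ in $L^1_{\rm loc}$. So $m^j\to m$ locally in measure, $\bar p=m^\theta$, and $(u,m)$ is a local solution.

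By the continuity equation, $m^j(t)$ converges vaguely for every $t\in(0,T)$, and the limit $m(t)$ is vaguely continuous in $t$. By Lemma \ref{flow} the laws of $X^j(t)$ are tight, so they converge narrowly to $m(t)$. Fatou's lemma in \eqref{flowchord} shows that $m(t)$ has bounded second moments and converges to $m_0$ and $m_T$ at the endpoints. Conditions (i) and (ii) of Definition \ref{gensol} follow.
\end{proof}

\section{Local behavior near the singularity}\label{sec.local}

From now on solutions are arbitrary, and the construction of Section \ref{sec.exist} plays no role.

\subsection{Interior estimates}

Let $(u,m)$ be a local solution, let $0\le\zeta\le1$ be a cutoff function, and assume $u\le\lambda+K$ on $\supp\zeta$. Testing $\Dv Z=0$ with $\zeta^2(u-\lambda)_+$ and using \eqref{Zu}, we get
\be\label{cacc1}
\iint_{\{u>\lambda\}}\zeta^2\big(m^{1+\theta}+m|v|^2\big)\le C_K\iint_{\{u>\lambda\}}m\big(\zeta|\zeta_t|+|D\zeta|^2\big).
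\ee
If $\zeta=\chi^{1+1/\theta}$, then $\zeta|\zeta_t|+|D\zeta|^2\le C(1+\|\nabla\chi\|_\infty)^2\zeta^{2/(1+\theta)}$, and Young's inequality yields
\be\label{cacc2}
\iint_{\{u>\lambda\}}\zeta^2\big(m^{1+\theta}+m|v|^2\big)\le C_K(1+\|\nabla\chi\|_\infty)^{2+2/\theta}\,|\{u>\lambda\}\cap\supp\chi| .
\ee

\begin{lem}\label{compact}
Let $(u_j,m_j)$ be local solutions with $u_j$ locally uniformly bounded. Along a subsequence, $m_j\to m$ in $L^{1+\theta}_{\rm loc}$ and $\sqrt{m_j}\,v_j\to\sqrt m\,v$ in $L^2_{\rm loc}$, for some pair $(m,v)$.
\end{lem}

\begin{proof}
By \eqref{cacc2}, $m_j^{1+\theta}+m_j|v_j|^2$ is bounded in $L^1_{\rm loc}$, so $Z_j$ is bounded in $L^r_{\rm loc}$ for some $r>1$. The inequality $\frac12|Du_j|^2\le\partial_tu_j+p_j$ bounds $u_j$ in $W^{1,1}_{\rm loc}$. Hence a subsequence of $u_j$ converges in $L^{r'}_{\rm loc}$. By \eqref{LLid} with $\beta(w)=w$, the quantity $\cD$ associated with $u_i$ and $u_j$ tends to $0$ in $L^1_{\rm loc}$ as $i,j\to\infty$. Since
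\[
(m_i-m_j)(p_i-p_j)\ge c\big|m_i^{(1+\theta)/2}-m_j^{(1+\theta)/2}\big|^2,
\]
the first convergence follows. Each $v_j$ is locally bounded, so on any compact set
\[
\limsup_{i\to\infty}\|\sqrt{m_i}\,v_i-\sqrt m\,v_j\|_2=\limsup_{i\to\infty}\|\sqrt{m_i}(v_i-v_j)\|_2 ,
\]
which tends to $0$ as $j\to\infty$. Thus $\sqrt{m_i}\,v_i$ is a Cauchy sequence, and its limit vanishes on $\{m=0\}$.
\end{proof}

\begin{lem}\label{DG}
Let $(u,m)$ be a local solution in $\cC=(-\frac18,\frac18)\times B_{1/8}$, with $u\le K$ and $u(0,0)\ge1/3$. Then $|\{u>0\}\cap\cC|\ge c_K>0$.
\end{lem}

\begin{proof}
Let $\lambda_i=\frac14(1-2^{-i})$, $\cC_i=\frac12(1+2^{-i})\cC$ and $A_i=|\{u>\lambda_i\}\cap\cC_i|$. Let $\chi$ be a cutoff between $\cC_{i+1}$ and $\cC_i$, and let $\zeta=\chi^{1+1/\theta}$. We multiply
\[
-\partial_t(u-\lambda_i)_++\tfrac12|D(u-\lambda_i)_+|^2\le(1+m^{1+\theta})\one_{\{u>\lambda_i\}}
\]
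by $\zeta^2$ and integrate over times larger than $t$. By \eqref{cacc2}, the function $g=\zeta(u-\lambda_i)_+$ satisfies
\[
\sup_t\int g^2+\iint|Dg|^2\le C_K^{i+1}A_i .
\]
The Gagliardo--Nirenberg inequality bounds $\iint g^{2+4/d}$ by $C_K^{i+1}A_i^{1+2/d}$. Hence $A_{i+1}\le C_K^{i+1}A_i^{1+2/d}$, with a larger $C_K$. If $A_0$ were small, we would get $A_i\to0$ and $u(0,0)\le1/4$.
\end{proof}

For $z=(t,x)$ and $z'=(t',x')$ with $t<t'$, we define the \emph{excess}
\[
\cE(z,z')=(t'-t)\big(u(z)-u(z')\big)-\tfrac12|x-x'|^2 .
\]
It is invariant under Galilean transformations, and it is divided by $h^2$ under \eqref{scaling}. The next lemma says that a positive excess forces the presence of mass.

\begin{lem}\label{mass}
Let $\tau=t'-t$ and $h>0$, let $x(\cdot)$ be the affine path through $z$ and $z'$, and let $(u,m)$ be a local solution in the tube
\[
\cT=\{(s,\xi):\ t-\tau/4<s<t'+\tau/4,\ |\xi-x(s)|<h\}.
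\]
Assume that $\cE(z,z')\ge h^2$, and that $\cE\le Kh^2$ for all pairs of points of $\cT$ whose times differ by at most $\tau/8$. Then
\[
\frac1\tau\iint_\cT m\ge c_K\Big(\frac{h^{1/a}}\tau\Big)^{2/\theta}.
\]
\end{lem}

\begin{proof}
By the invariances we may assume that $z=(0,0)$, $z'=(1,0)$, $h=1$ and $u(z')=0$. Then $u(z)\ge1$. A segment in $\cT$ of duration at least $1/16$ splits into at most twelve pieces of duration between $1/16$ and $1/8$. On each piece, $u$ decreases by at most $16(K+2)$. Hence, in $\cT$,
\be\label{onesided}
u\le C_K\quad\text{for }s\le15/16,\qquad u\ge-C_K\quad\text{for }s\ge1/16 .
\ee
By Lemma \ref{DG} and its time reversal, the sets
\[
S=\{u>2/3\}\cap(z+\cC),\qquad S'=\{u<1/3\}\cap(z'+\cC)
\]
have measure at least $c_K$. Let $W=\{1/3<u<2/3\}$ and $G=(-\frac18,\frac98)\times B_{1/8}$. The truncation $\bar u$ of $u$ at the levels $1/3$ and $2/3$ satisfies $-\bar u_t+\frac12|D\bar u|^2\le p\one_W$. A segment from $S$ to $S'$ has kinetic cost at most $1/24$. So the time integral of $p\one_W$ along almost every such segment is at least $1/4$.

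If $Y$ and $Y'$ are independent and uniform in $S$ and $S'$, then $(1-\lambda)Y+\lambda Y'$ lies in $G$ and has density at most $C_K$, for each $\lambda\in[0,1]$. Averaging gives $\iint_{G\cap W}p\ge c_K$, and H\"older's inequality gives $\iint_{G\cap W}m^{1+\theta}\ge c_K$. On the other hand, \eqref{onesided} allows us to use \eqref{cacc1} with $\lambda=1/3$ on $G\cap\{s\le1/2\}$, and its time reversal at the level $2/3$ on $G\cap\{s\ge1/2\}$. Thus $\iint_{G\cap W}m^{1+\theta}\le C_K\iint_\cT m$.
\end{proof}

\subsection{Estimates on the trajectories}

Let $(u,m)$ be a solution of \eqref{planning}. By a \emph{trajectory} we mean a locally absolutely continuous curve $\gamma:(0,T)\to\R^d$ such that
\[
u(t,\gamma(t))-u(t',\gamma(t'))\ge\frac12\int_t^{t'}|\dot\gamma|^2\qquad\text{for all }t<t' .
\]
The superposition principle \cite{AC} states that a curve of probability measures solving the continuity equation with $mv\in L^1$ consists of the marginals of a probability measure on integral curves of $v$. We apply it on consecutive compact subintervals of $(0,T)$ and glue. This gives a probability measure $\PP$ on integral curves such that $\gamma(t)$ has law $m(t)$. Since $m$ is absolutely continuous, the chain rule and \eqref{Zu} show that $\PP$-a.e.\ curve is a trajectory.

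Let $\cE$ be the excess between two points of a trajectory, and let $\bar V$ be the mean velocity between them. Then $(t'-t)\int_t^{t'}|\dot\gamma-\bar V|^2\le2\cE$. Therefore, on $[t,t']$,
\be\label{dev}
\gamma\text{ stays within }\sqrt\cE\text{ of its chord},\qquad\int_t^{t'}|\dot\gamma|\le|\gamma(t')-\gamma(t)|+\sqrt{2\cE}.
\ee
In particular, the increments $e(t)=|\gamma(2t)-\gamma(t)|$ satisfy
\be\label{recursion}
e(t)\le\tfrac12e(2t)+\tfrac32\,\cE\big((t,\gamma(t)),(4t,\gamma(4t))\big)^{1/2}.
\ee

\begin{lem}\label{global}
If $\tau=t'-t$ and $[t-\tau/3,t'+\tau/3]\subset[0,T]$, then $\cE(z,z')\le C\tau^{2a}$. Every trajectory extends continuously to $[0,T]$, and $\PP$-a.e.\ trajectory satisfies $|\gamma|\le C$.
\end{lem}

\begin{proof}
Fix a compact interval $I\subset(0,T)$. Let $S$ be the supremum of $\tau^{-2a}\cE(z,z')$ over pairs with $[t-\tau/3,t'+\tau/3]\subset I$. It is finite, because $\cE\le\tau^2\|p\|_{L^\infty(I\times\R^d)}$. If $S>0$, choose such a pair with $\cE\ge h^2:=S\tau^{2a}/2$. The short pairs in its tube also enter the supremum, since $\frac14+\frac1{24}<\frac13$. So Lemma \ref{mass} applies with $K=2$. As $m(t)$ has mass one, we get $S\le C$, independently of $I$. The first claim follows by continuity.

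Since $a<1$, \eqref{recursion} now gives $e(t)\le C_\gamma t^a$. By \eqref{dev}, $\gamma$ has finite length near $0$, and the same holds near $T$. Under $\PP$, the endpoints have laws $m_0$ and $m_T$. The bound on $|\gamma|$ then follows from \eqref{dev} and Lemma \ref{chord}.
\end{proof}

In what follows we only consider trajectories that satisfy this bound. Note that $m$ has bounded support.

We now localize Lemma \ref{global}. Fix $b\in[a,1)$ and $x_0\in\R^d$. A \emph{gauge} at $x_0$ is a function $r:(0,\infty)\to(0,\infty)$ with $r(1)\ge1$ such that, for all $t>0$,
\be\label{gauge}
\lambda^ar(t)\le r(\lambda t)\le\lambda^br(t)\quad(\lambda\ge1),\qquad m_0(B_\rho(x_0))\le\Big(\frac{\rho^{1/a}}t\Big)^{2/\theta}\quad(\rho\ge r(t)).
\ee
To check the last condition we shall use the identity
\be\label{exponents}
\Big(\frac{\rho^{1/a}}t\Big)^{2/\theta}=\rho^s\Big(\frac{\rho^{1/\alpha_s}}t\Big)^{2/\theta},\qquad0\le s<d .
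\ee
For instance, $t^a$ is always a gauge. If $m_0(B_\rho(x_0))\le A\rho^s$ for all $\rho$, a multiple of $t^{\alpha_s}$ is a gauge.

We extend a gauge to all of space by setting
\[
\ell(t,x)=r(\sigma)(t/\sigma)^a,\qquad\sigma=\max\{t,r^{-1}(|x-x_0|)\}.
\]
As a function of $\rho=|x-x_0|$, it equals $r(t)$ for $\rho\le r(t)$. For $\rho\ge r(t)$ it is nondecreasing, while $\ell/\rho$ is nonincreasing and at most $1$. So $\ell$ is $1$-Lipschitz in $x$. It also has the same growth in $t$ as in \eqref{gauge}, and
\begin{align}
\ell(t,x)&\le L^{1-a/b}r(t)&&\text{if }|x-x_0|\le Lr(t),\ L\ge1,\label{sublinear}\\
m_0(B_\rho(x))&\le\big((2\rho)^{1/a}/t\big)^{2/\theta}&&\text{if }\rho\ge\ell(t,x).\label{massell}
\end{align}
To see \eqref{massell}, choose $\bar x\in\partial B_\rho(x)$ farthest from $x_0$, and apply \eqref{gauge} at the time $r^{-1}(|\bar x-x_0|)$. This bounds the mass by $(\ell(t,\bar x)^{1/a}/t)^{2/\theta}$, and $\ell(t,\bar x)\le2\rho$.

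\begin{prop}\label{local}
There is a constant $C$, depending only on $d,\theta,T,R$ and $b$, such that the following holds for every gauge and every $t\le T/20$.
\begin{itemize}
\item[(i)] Every trajectory satisfies $\displaystyle\int_0^t|\dot\gamma|\le C\min\{\ell(t,\gamma(0)),\ell(t,\gamma(t))\}$.
\item[(ii)] If $m_0(B_{r(t)}(x_0))>0$ and $L\ge1$, then $\displaystyle\osc_{[t,2t]\times B_{Lr(t)}(x_0)}u\le CL^2\frac{r(t)^2}t$.
\end{itemize}
\end{prop}

\begin{proof}
We choose $c>0$, and then $\vep>0$, such that
\[
5c\le2^a-1,\qquad2^{b-1}c+3\vep\le\frac c{1+c}.
\]
For $\delta>0$ and $N\ge1$, let $\ell_N(t,x)=\max\{\ell(Nt,x),\delta(Nt)^a\}$. This function is $1$-Lipschitz in $x$ and has the same growth in $t$ as $\ell$. Consider the statement
\be\tag{$\mathrm H_N$}
\cE\big((t,x),(t',x')\big)\le\vep^2\big(\ell_N(t,x)+|x-x'|\big)^2\qquad\text{for all }x,x'\text{ and }t<t'\le4t,\ t\le T/5 .
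\ee
By Lemma \ref{global}, it holds when $N$ is large, depending on $\delta$. We claim that $(\mathrm H_N)$ implies $(\mathrm H_{N/2})$ for $N\ge N_0$, where $N_0$ is independent of $\delta$ and of the gauge.

Since $r(1)\ge1$, we have $\ell_N(t,\cdot)\ge(Nt)^a$ when $Nt\ge1$. By Lemma \ref{global}, we can thus take $N_0$ so large that two things hold for $T/100\le t\le T/5$: the inequality in $(\mathrm H_N)$ is true with $\vep/2$ in place of $\vep$, and
\be\label{ebound}
e(t)\le c\,\ell_N(t,\gamma(t))\qquad\text{for every trajectory.}
\ee
Assume now $(\mathrm H_N)$, with $N\ge N_0$.

\emph{Step 1: the trajectories are short.} Suppose that \eqref{ebound} holds at time $2t$, and put $l=\ell_N(t,\gamma(t))$. Then $e(2t)\le2^bc(l+e(t))$. By \eqref{recursion} and $(\mathrm H_N)$,
\[
e(t)\le\tfrac12e(2t)+\tfrac32\vep\big(l+e(t)+e(2t)\big)\le(2^{b-1}c+3\vep)\big(l+e(t)\big),
\]
so $e(t)\le cl$. By induction, \eqref{ebound} holds for all $t\le T/5$. By \eqref{dev} we also have $\int_t^{2t}|\dot\gamma|\le2cl$. The numbers $l_i=\ell_N(2^{-i}t,\gamma(2^{-i}t))$ satisfy $l_{i+1}\le2^{-a}(l_i+cl_{i+1})$, hence $l_{i+1}\le l_i/(1+4c)$. Summing over $i\ge1$, we obtain
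\be\label{length}
\int_0^t|\dot\gamma|\le\tfrac12\ell_N(t,\gamma(t))\le\ell_N(t,\gamma(0))\qquad\text{for }t\le T/5 .
\ee
The second inequality follows from the first and the Lipschitz bound.

\emph{Step 2: the excess improves.} Suppose that a pair as in $(\mathrm H_N)$ satisfies $\cE>h^2$, where
\[
h=\vep\Lambda/2,\qquad\Lambda=\ell_N(t,x)+|x-x'|.
\]
Then $t<T/100$. The tube of Lemma \ref{mass} lies in $[t/4,5t]\times B_{2\Lambda}(x)$, where $\ell_N\le7\Lambda$. By $(\mathrm H_N)$, its short pairs have excess at most $(11\vep\Lambda)^2=484h^2$. Lemma \ref{mass} then gives a time $s\in[t/4,5t]$ with
\[
\int_{B_{2\Lambda}(x)}m(s)\ge c'\big((\vep\Lambda)^{1/a}/t\big)^{2/\theta},
\]
where $c'>0$ depends only on $d$ and $\theta$. By \eqref{length}, this mass started in $B_{6\Lambda}(x)$. By \eqref{massell} at time $Nt$, it is at most $((12\Lambda)^{1/a}/(Nt))^{2/\theta}$. This is a contradiction if $N_0$ is large.

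So $(\mathrm H_N)$ holds with $\vep/2$ in place of $\vep$. Since $\ell_N\le2\ell_{N/2}$, the claim follows. Starting from $N=2^iN_0$ with $i$ large, we reach $(\mathrm H_{N_0})$, and hence \eqref{length} with $N=N_0$. We let $\delta\to0$ and use $\ell(N_0t,x)\le N_0\ell(t,x)$ to get (i).

For (ii), take a trajectory that starts in $B_{r(t)}(x_0)$. By \eqref{length}, it stays in $B_{Cr(t)}(x_0)$ up to time $4t$. For $z\in[t,2t]\times B_{Lr(t)}(x_0)$, $(\mathrm H_{N_0})$ gives
\[
u\big(t/2,\gamma(t/2)\big)-CL^2\frac{r(t)^2}t\le u(z)\le u\big(4t,\gamma(4t)\big)+CL^2\frac{r(t)^2}t .
\]
Since $u$ is nonincreasing along $\gamma$, this proves (ii).
\end{proof}

\subsection{Convergence to the self-similar profile}

We now place ourselves in the setting of Theorem \ref{asymptotic}, with $x_0=0$. Constants may also depend on $m_0$ and on the point. We set
\[
n=d-k,\qquad\kappa=1-2\alpha>0,\qquad u^{(\tau)}(t,x)=\tau^\kappa u(\tau t,\tau^\alpha x).
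\]
By \eqref{scaling}, $(u^{(\tau)},m^{(\tau)})$ is a local solution.

Given $C_0$, we call a sequence of local solutions \emph{admissible} if, on each compact subset of $(0,\infty)\times\R^d$ and for large $j$, the function $u_j$ is defined and satisfies
\be\label{ubound}
|u_j(t,x)|\le C_0\big(t^{-\kappa}+|y|^2/t\big).
\ee
Let $\cK$ be the set of pairs $(m,v)$ that are limits of admissible sequences, in the sense of Lemma \ref{compact}, and that satisfy, for a.e.\ $t$,
\be\label{slab}
\begin{gathered}
m(t,x)=0\quad\text{if }|y|>C_0t^\alpha,\\
\Theta\omega_k(M-C_0t^\alpha)^k\le\int_{|x'-\xi|<M}m(t)\le\Theta\omega_k(M+C_0t^\alpha)^k\quad\text{for }\xi\in\Pi,\ M>C_0t^\alpha .
\end{gathered}
\ee
Here $\omega_k$ is the volume of the unit ball of $\R^k$, and $\omega_0=1$.

The set $\cK$ is invariant under translations along $\Pi$ and under the rescalings $m\mapsto m^{(\tau)}$. It is sequentially compact, by Lemma \ref{compact} and a diagonal argument. Its elements satisfy the continuity equation and \eqref{momentum}. By \eqref{cacc2} and invariance, they also satisfy
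\be\label{cellenergy}
\int_t^{2t}\!\!\int_{|x'-\xi|<t^\alpha}\mathcal L(m,v)\le Ct^{k\alpha-\kappa}.
\ee

\begin{lem}\label{limits}
If $C_0$ is large enough, every sequence $\tau_j\to0$ has a subsequence along which the rescaled solutions converge to an element of $\cK$.
\end{lem}

\begin{proof}
Flatness gives $m_0(B_\rho)\le A\rho^k$ for all $\rho$. Fix $\delta\in(0,1)$. If $\tau$ is small, then for all $\xi\in\Pi\cap B_{1/\delta}$ and $\rho>0$,
\[
m_0(B_\rho(\tau^\alpha\xi))\le A_1\max\{\rho,(\delta\tau)^\alpha\}^k,\qquad m_0\big(B_{(\delta\tau)^\alpha}(\tau^\alpha\xi)\big)>0,
\]
with $A_1$ independent of $\delta$. Indeed, for $\rho\ge\tau^\alpha/\delta$ we use the bound at the origin, and otherwise the vague convergence. By \eqref{exponents},
\[
r(t)=A_2\max\{t^\alpha,(\delta\tau)^{\alpha-a}t^a\}
\]
is a gauge at $\tau^\alpha\xi$, with $b=\alpha$ and $A_2$ independent of $\delta$. It equals $A_2t^\alpha$ for $t\ge\delta\tau$.

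Let $t\ge\delta$ and $x'=\xi$. We apply Proposition \ref{local}(ii) once to pass from $x$ to $\xi$, and then along dyadic times up to a time in $[T/20,T/10]$, where $u$ is locally bounded. This gives
\[
|u^{(\tau)}(t,x)|\le C\big(t^{-\kappa}+|y|^2/t\big)+C\sum_{i\ge0}(2^it)^{-\kappa}+O(\tau^\kappa).
\]
As $\delta$ is arbitrary, the rescaled solutions form an admissible sequence, and Lemma \ref{compact} applies.

To check \eqref{slab}, fix $t$ and work in the rescaled variables. By Proposition \ref{local}(i) at the origin, the trajectories that lie in a given bounded set at time $t$ start in a bounded set independent of $\tau$. In a bounded set, the initial mass in $\{|y|\ge t^\alpha\}$ tends to $0$. The other trajectories starting in that set move by at most $Ct^\alpha$, by Proposition \ref{local}(i) at the nearest point of $\Pi$. Since the initial measures converge to $\Theta\cH^k|_\Pi$, we obtain \eqref{slab}.
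\end{proof}

Next we show that a nearly self-similar velocity forces a nearly self-similar density.

\begin{lem}\label{rigid}
For every $\vep>0$ there is $N$ such that every $(m,v)\in\cK$ satisfies
\[
\int_1^2\!\!\int_{|x'|<1}|m-\bar m|\le\vep+N\int_1^2\!\!\int_{|x'|<N}m\Big|v-\frac{\alpha y}t\Big|^2 .
\]
\end{lem}

\begin{proof}
Otherwise, compactness gives $(m,v)\in\cK$ such that, for $1<t<2$, we have $mv=m\alpha y/t$ but $m\not\equiv\bar m$. By \eqref{momentum} and the continuity equation, for a.e.\ $t\in(1,2)$,
\[
\theta D\big(F(m)\big)=-c_t\,y\,m,\qquad c_t=\alpha(1-\alpha)t^{-2}.
\]
We apply the chain rule to $(m^{1+\theta}+\delta)^{\theta/(1+\theta)}$ and let $\delta\to0$. This gives $Dp=-c_ty\one_{\{p>0\}}$. Hence $p(t)$ is locally Lipschitz, and $p+c_t|y|^2/2$ is constant on each component of $\{p(t)>0\}$. Since $p$ vanishes on its boundary, such a component is a full tube $\{|y|<\rho\}$. So there is at most one component. Letting $M\to\infty$ in \eqref{slab} identifies $\rho$, and we find $m=\bar m$, a contradiction.
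\end{proof}

\begin{prop}\label{liouville}
We have $\displaystyle\lim_{L\to\infty}\ \sup_{(m,v)\in\cK}\ L^{-k}\int_1^2\!\!\int_{|x'|<L}|m-\bar m|=0$.
\end{prop}

\begin{proof}
Let $(m_i,v_i)\in\cK$ and $L_i\to\infty$. Fix $0\le\psi\in C_c^\infty(\Pi)$, positive on the closed unit ball and with integral $1$. If $k=0$, this means $\psi=1$. Write
\[
[f]_i(t)=L_i^{-k}\int f(t,x)\psi(x'/L_i)\,dx .
\]
By \eqref{slab} and \eqref{cellenergy}, along a subsequence the functions
\[
\big[\tfrac12m_i|v_i|^2\big]_i,\qquad\big[F(m_i)\big]_i,\qquad\big[\tfrac12m_i|y|^2\big]_i,\qquad\big[\tfrac12m_i|v_i-\alpha y/t|^2\big]_i
\]
converge vaguely on $(0,\infty)$ to nonnegative measures $\mathsf K,\mathsf F,\mathsf E,\mathsf R$. Moreover $\mathsf E$ is a function, and
\be\label{avbounds}
0\le\mathsf E(t)\le Ct^{2\alpha},\qquad(\mathsf K+\mathsf F)([t,2t])\le Ct^{-\kappa}.
\ee

\emph{Step 1: $\mathsf K=\mathsf F$.} Let $\sigma$ be a diffeomorphism of $(0,\infty)$ equal to the identity outside a compact interval $I$. For a local solution, set $\tilde m(t)=m(\sigma(t))$ and $\tilde v(t)=\sigma'(t)v(\sigma(t))$. Then $\Dv\tilde Z=0$. For a cutoff $\Psi(x)\ge0$, \eqref{calib} and an integration by parts give
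\[
\int_I\!\int\Psi\big(\mathcal L(\tilde m,\tilde v)-\mathcal L(m,v)\big)\ge-2\sup_{I\times\supp\Psi}|u|\ \int_I\!\int m|v||D\Psi| .
\]
We take $\Psi=\psi(x'/L_i)\chi(y)$, where $\chi=1$ on the set $|y|\le C_0(\max I)^\alpha$, and pass to the limit along an admissible sequence that converges to $(m_i,v_i)$. By \eqref{ubound}--\eqref{cellenergy}, the right-hand side becomes $O(L_i^{k-1})$. We divide by $L_i^k$ and let $i\to\infty$. With $\vartheta=\sigma^{-1}$, we get
\[
\int\Big(\frac1{\vartheta'}-1\Big)d\mathsf K+\int(\vartheta'-1)\,d\mathsf F\ge0 .
\]
Taking $\vartheta(t)=t\pm\delta\zeta(t)$ with $\zeta\in C_c^\infty(0,\infty)$ and $\delta\to0$, we see that $\mathsf K-\mathsf F$ is a constant. By \eqref{avbounds}, this constant is zero.

\emph{Step 2: the virial inequality.} We test the continuity equation with $\psi(x'/L_i)|y|^2/2$, and \eqref{momentum} with $\psi(x'/L_i)y$. After division by $L_i^k$, the terms containing $D\psi$ are $O(1/L_i)$. So, in the sense of distributions, $[m_iv_i\cdot y]_i\to\mathsf E'$ and
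\[
\mathsf E''\le2\mathsf K-n\theta\mathsf F=-\frac{2\kappa}\alpha\mathsf K,\qquad\mathsf K=\mathsf R+\frac\alpha t\mathsf E'-\frac{\alpha^2}{t^2}\mathsf E .
\]
For $\mathsf G=t^\kappa\mathsf E$, this reads
\be\label{virial}
\mathsf G''\le-\frac{2\kappa}\alpha t^\kappa\mathsf R .
\ee
Thus $\mathsf G$ is concave and $0\le\mathsf G\le Ct$. Its slopes $\mathsf G'(0^+)$ and $\mathsf G'(\infty)$ are finite, and they are the limits of $t^{-2\alpha}\mathsf E(t)$ at $0$ and at $\infty$. In particular $\int_0^\infty t^\kappa d\mathsf R<\infty$.

\emph{Step 3: conclusion.} We apply Lemma \ref{rigid} to all translates of a rescaling of $(m_i,v_i)$, and average over the translations with the weight $\psi$. For every $t>0$ and $\vep>0$, this gives
\be\label{avrigid}
\limsup_{i\to\infty}\frac1t\int_t^{2t}\big[|m_i-\bar m|\big]_i\le C\vep+C_\vep t^\kappa\mathsf R([t,2t]).
\ee
The last term tends to $0$ both as $t\to0$ and as $t\to\infty$. Since $|y|\le Ct^\alpha$ on the supports, both slopes of $\mathsf G$ equal $\frac12\int|y|^2\phi$. So $\mathsf G$ is linear, and $\mathsf R=0$ by \eqref{virial}. The result follows from \eqref{avrigid} with $t=1$.
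\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic}]
For fixed $L$, choose $\tau_j\to0$ realizing the upper limit. By Lemma \ref{limits}, this upper limit is at most the supremum in Proposition \ref{liouville}.
\end{proof}

\section{Uniqueness}\label{sec.unique}

\subsection{Uniqueness in any dimension}

We first restate \eqref{hyp} as a pointwise condition.

\begin{lem}\label{points}
If $m_0$ satisfies \eqref{hyp}, then $m_0$-a.e.\ point $x_0$ is of one of the following types:
\begin{itemize}
\item[(a)] $\lim_{\rho\to0}\rho^{-s_*}m_0(B_\rho(x_0))=0$;
\item[(b)] $0<\limsup_{\rho\to0}\rho^{-s_*}m_0(B_\rho(x_0))<\infty$;
\item[(c)] $x_0$ is $k$-flat for some integer $k<s_*$.
\end{itemize}
\end{lem}

\begin{proof}
If $s_*\le0$, every point is of type (a) or (b). Let $s_*>0$. A finite measure has finite upper $s_*$-density at $\cH^{s_*}$-a.e.\ point \cite[Thm. 2.56]{AFP}. So $\mu_*$-a.e.\ point is of type (a) or (b). Next, $\mu_k$-a.e.\ point is $k$-flat for $\mu_k$ \cite[Thm. 2.83]{AFP}; for $k=0$ this is obvious. Write $m_0=h\mu_k+\nu$ with $h\ge1$ and $\nu\perp\mu_k$. By Besicovitch's differentiation theorem, $\mu_k$-a.e.\ point is a Lebesgue point of $h$ at which $\nu(B_\rho)=o(\mu_k(B_\rho))$. Hence $\mu_k$-a.e.\ point is also $k$-flat for $m_0$.
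\end{proof}

Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions of \eqref{planning}, with path measures $\PP_1$ and $\PP_2$. We set $w=u_1-u_2$, $\beta=\tanh$, and
\[
J(t)=\int\beta(w(t))(m_1-m_2)(t),\qquad\omega=\beta'(w)\cD\,dx\,dt .
\]
The densities have bounded support, so \eqref{LLid} gives $J(s)-J(t)=\omega((s,t)\times\R^d)$. Since $|J|\le2$, the measure $\omega$ is finite.

\begin{prop}\label{trace}
If $m_0$ satisfies \eqref{hyp}, then $J(0^+)=0$.
\end{prop}

\begin{proof}
We disintegrate $\PP_i=\int\PP_i^x\,dm_0(x)$ according to the initial point, and define
\[
g_t(x)=\int\beta\big(w(t,\gamma(t))\big)\,d(\PP_1^x-\PP_2^x)(\gamma).
\]
Let $g$ be a weak-$*$ limit of $g_t$ in $L^\infty(m_0)$ along some sequence $t\to0$. Then $J(0^+)=\int g\,dm_0$, and we shall prove that $g=0$ a.e. By Proposition \ref{local}(i) with the gauge $t^a$, the fluxes $m_iv_i$ are integrable up to $t=0$. So \eqref{LLid} gives, for $\psi\in C_c^1(\R^d)$ and $t\in(0,T)$,
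\be\label{traceid}
\int\psi g\,dm_0=\int\psi\beta(w)(m_1-m_2)(t)+\int_{(0,t)\times\R^d}\psi\,d\omega-\int_0^t\!\!\int\beta(w)(m_1v_1-m_2v_2)\cdot D\psi .
\ee

\emph{Step 1: points of type (a).} Let $x_0\in\supp m_0$ be such a point, and let $r$ be a gauge at $x_0$. By Proposition \ref{local}, the trajectories of both solutions that start from $x_0$ lie in $B_{Cr(t)}(x_0)$ at time $t$, and $w(t)$ oscillates by at most $Cr(t)^2/t$ on this ball. Hence, for a.e.\ such point,
\[
|g_t(x_0)|\le Cr(t)^2/t .
\]
If $s_*<0$, then $a>1/2$, and the gauge $t^a$ gives $g_t(x_0)\to0$. If $s_*\ge0$, then $a\le\alpha_{s_*}=1/2$. Given $\delta>0$, choose $\rho_\delta$ such that $m_0(B_\rho(x_0))\le\delta^{4/\theta}\rho^{s_*}$ for $\rho\le\rho_\delta$. By \eqref{exponents},
\[
r(t)=\max\{\delta t^{1/2},At^{3/4}\}
\]
is a gauge with $b=3/4$ when $A$ is large: the first term handles $\rho\le\rho_\delta$ and the second handles $\rho\ge\rho_\delta$. The constant $C$ does not depend on $\delta$ or $A$, so $\limsup_{t\to0}|g_t(x_0)|\le C\delta^2$. Again $g_t(x_0)\to0$. By dominated convergence, $g=0$ at a.e.\ point of type (a).

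\emph{Step 2: localization at points of type (b) or (c).} Let $s=s_*$ in case (b) and $s=k$ in case (c). Then $s\ge0$, and we put $\alpha=\alpha_s$. In both cases there are a constant $A$ and radii $\rho_j\to0$ such that
\[
m_0(B_\rho(x_0))\le A\rho^s\quad\text{for all }\rho,\qquad m_0(B_{\rho_j}(x_0))\ge\rho_j^s/A .
\]
We may assume that $x_0$ is a Lebesgue point of $g$ with respect to $m_0$, and that
\be\label{omegasmall}
\lim_{\delta\to0}\ \limsup_{\rho\to0}\frac{\omega\big((0,\delta)\times B_\rho(x_0)\big)}{m_0(B_\rho(x_0))}=0 .
\ee
Indeed, by Besicovitch's theorem the inner limit has $m_0$-integral at most $\omega((0,\delta)\times\R^d)$, and it is monotone in $\delta$.

We use a multiple of $t^\alpha$ as a gauge, with $b=\alpha$. Fix $L\ge1$ and define $\tau_j$ by $2\rho_j=L\tau_j^\alpha$. Let $\psi_j$ be a cutoff between $B_{\rho_j}(x_0)$ and $B_{2\rho_j}(x_0)$, with $|D\psi_j|\le2/\rho_j$. In what follows, $C$ is independent of $j$ and $L$.

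By Proposition \ref{local}(i), a trajectory that visits $B_{2\rho_j}(x_0)$ before time $2\tau_j$ starts in $B_{C\rho_j}(x_0)$. These trajectories therefore have total mass at most $C\rho_j^s$. By \eqref{sublinear}, each has length at most $CL^{-a/\alpha}\rho_j$ on $[0,2\tau_j]$. Hence
\be\label{lateral}
\sup_{t\le2\tau_j}\int_{B_{2\rho_j}(x_0)}m_i(t)\le C\rho_j^s,\qquad\int_0^{2\tau_j}\!\!\int m_i|v_i||D\psi_j|\le CL^{-a/\alpha}\rho_j^s .
\ee
We take $\psi=\psi_j$ in \eqref{traceid}, average over $t\in(\tau_j,2\tau_j)$, and divide by $\rho_j^s$. By \eqref{omegasmall} and \eqref{lateral},
\be\label{gbound}
|g(x_0)|\le CL^{-a/\alpha}+C\liminf_{j\to\infty}|I_j|,\qquad I_j=\frac1{\tau_j\rho_j^s}\int_{\tau_j}^{2\tau_j}\!\!\int\psi_j\beta(w)(m_1-m_2).
\ee
With $m_i^{(\tau)}(t,x)=\tau^{(d-s)\alpha}m_i(\tau t,x_0+\tau^\alpha x)$, we also have
\be\label{Ibound}
|I_j|\le CL^{-s}\int_1^2\!\!\int_{B_L}\big|m_1^{(\tau_j)}-m_2^{(\tau_j)}\big| .
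\ee

\emph{Step 3: points of type (c).} Theorem \ref{asymptotic} applies to both solutions, with the same profile. Letting $L\to\infty$ in \eqref{gbound} and \eqref{Ibound}, we get $g(x_0)=0$.

\emph{Step 4: points of type (b).} Here $\alpha=1/2$. By Proposition \ref{local}(ii), the oscillation of $w$ on $Q_j=[\tau_j,2\tau_j]\times B_{2\rho_j}(x_0)$ is at most $CL^2$. Along a subsequence, either $\inf_{Q_j}|w|\to\infty$ or $\sup_{Q_j}|w|$ stays bounded.

In the first case, we may assume that $\beta(w)$ tends to $1$, or to $-1$, uniformly on $Q_j$. Since $m_1(0)=m_2(0)$, the continuity equations and \eqref{lateral} give $|\int\psi_j(m_1-m_2)(t)|\le CL^{-a/\alpha}\rho_j^s$ for $t\le2\tau_j$. Hence $\limsup|I_j|\le CL^{-a/\alpha}$ along the subsequence.

In the second case, $\beta'(w)$ is bounded below on $Q_j$ by a positive constant, so \eqref{omegasmall} gives $\iint_{Q_j}\cD=o(\rho_j^s)$. Because $\alpha=1/2$, rescaling turns this into
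\[
\int_1^2\!\!\int_{B_L}\big(m_1^{(\tau_j)}-m_2^{(\tau_j)}\big)\Big(\big(m_1^{(\tau_j)}\big)^\theta-\big(m_2^{(\tau_j)}\big)^\theta\Big)\to0 .
\]
For all $\delta>0$ and $\xi,\eta\ge0$ we have
\[
|\xi-\eta|\le\delta(1+\xi+\eta)+C_\delta(\xi-\eta)(\xi^\theta-\eta^\theta).
\]
The rescaled densities are bounded in $L^1((1,2)\times B_L)$ by \eqref{lateral}. So $I_j\to0$ along the subsequence, by \eqref{Ibound}.

In both cases \eqref{gbound} gives $|g(x_0)|\le CL^{-a/\alpha}$, and hence $g(x_0)=0$. By Lemma \ref{points}, the proof is complete.
\end{proof}

\subsection{Uniqueness in the case $d=1$}

On the line, the action is convex in Lagrangian coordinates, and this gives a direct argument for all data. We denote by ${\bf d}_2$ the quadratic Wasserstein distance.

\begin{prop}\label{oned}
If $d=1$, the function $t\mapsto{\bf d}_2^2(m_1(t),m_2(t))$ is convex on $(0,T)$.
\end{prop}

\begin{proof}
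The quantile map is an isometry from the Wasserstein space onto the convex cone of nondecreasing functions in $L^2(0,1)$. Let $X_i(t)$ be the quantile function of $m_i(t)$. By \cite[Thm. 8.3.1]{AGS}, $\|\dot X_i\|_2^2\le\int m_i|v_i|^2$. By the same theorem, any $H^1$ curve $X$ in the cone comes from a solution $(\tilde m,\tilde v)$ of the continuity equation with $\int\tilde m|\tilde v|^2=\|\dot X\|_2^2$. Let $\mathcal F(X)=\int F(\tilde m)$, which is a convex function of $X$ \cite{McC}. By \eqref{calib}, each $X_i$ minimizes $\int(\frac12\|\dot X\|_2^2+\mathcal F(X))\,dt$ under bounded perturbations that are compactly supported in $(0,T)$.

Let $Y=X_1-X_2$ and $0\le\zeta\in C_c^\infty(0,T)$. For small $\delta>0$, we use $X_1-\delta\zeta Y$ and $X_2+\delta\zeta Y$ as competitors. By convexity, the sum of the two values of $\mathcal F$ does not increase. Adding the two inequalities and letting $\delta\to0$, we get $\int\langle\dot Y,(\zeta Y)^{\textstyle\cdot}\rangle\le0$. That is,
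\[
\frac12\int\zeta''\|Y\|_2^2\ge\int\zeta\|\dot Y\|_2^2\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence is Proposition \ref{existence}. Suppose that $m_0$ and $m_T$ satisfy \eqref{hyp}. Proposition \ref{trace} gives $J(0^+)=0$ and, after time reversal, $J(T^-)=0$. Hence $\omega=0$.

Suppose instead that $d=1$. The supports are bounded, so ${\bf d}_2(m_1(t),m_2(t))$ tends to $0$ at both endpoints. By Proposition \ref{oned}, $m_1=m_2$. Then $J\equiv0$, and again $\omega=0$.

Since $\beta'>0$, in both cases $\cD=0$ a.e. Therefore $m_1=m_2$, and $Du_1=Du_2$ a.e.\ in $\{m_1>0\}$. On this set $q_1=q_2$, so the time derivatives agree as well.
\end{proof}

\end{document}
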